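\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{On irresolvable products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spaces are assumed to be $T_0$ and without isolated points.

Juh\'asz, Soukup and Szentmikl\'ossy obtained from $n$ measurable cardinals the consistency of an irresolvable product of $n+1$ 0-dimensional $T_2$-spaces, with equiconsistency for $n=1$. From infinitely many measurable cardinals they obtained an infinite sequence of such spaces all of whose finite subproducts are irresolvable. We give a short proof of this theorem. The spaces are read off from a single generic 0--1 function, and their properties are checked by two density arguments. The construction uses no maximal independent families, iterated forcing, elementary embeddings or GCH.

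In a supplement we show that the number of measurable cardinals is optimal in all cases.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{irresolvable} if it does not have two disjoint dense subsets. Malykhin \cite{Ma} used a measurable cardinal to find two crowded $T_1$-spaces with irresolvable product. He asked whether the spaces can be Hausdorff or regular, and whether there can be three of them. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} answered these questions as follows.

\begin{enumerate}
\item An irresolvable product of two crowded spaces is equiconsistent with a measurable cardinal, whether or not the factors are required to be 0-dimensional and $T_2$.

\smallskip

\item Relative to $n$ measurable cardinals, it is consistent that some product of $n+1$ crowded 0-dimensional $T_2$-spaces is irresolvable.

\smallskip

\item Relative to infinitely many measurable cardinals, it is consistent that some infinite sequence of crowded 0-dimensional $T_2$-spaces has only irresolvable finite subproducts.
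\end{enumerate}

\noindent As reported in \cite{Li}, the two-factor equiconsistency had also been proved by Be\v{s}lagi\'c and Levy \cite{BL}.

The spaces in \cite{JSS} come from Kunen's maximal $\lambda$-independent families \cite{Ku}. For (2) and (3), the authors first force GCH while keeping the measurable cardinals, by a theorem of Jensen. They then iterate a reverse Easton construction of Kunen, once for each measurable cardinal, and check that the stages do not interfere with each other.

We replace all this by one direct argument. A new factor only needs the property that every coloring of it with few colors is constant on a non-empty open set. We force with one poset of partial 0--1 functions, define the factors by a formula, and verify this property by applying the ultrafilter to the conditions that decide the colors. We do not even need to know which cardinals are preserved.

The closest earlier work is \cite{Ku}. For one measurable cardinal our poset is the one Kunen used to get a maximal $\sigma$-independent family. Two ideas in our formula also go back to his proof: taking the new ordinals of the ultrapower as coordinates, and trimming the coordinates by sets of measure one. What we add is the direct verification, which handles all the measurable cardinals in the same model.

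Section 2 proves (1)--(3). Apart from the basics of forcing and measurable cardinals, the construction is self-contained. For the lower bound in (1) we quote, as \cite{JSS} does, the Kunen--Szyma\'nski--Tall theorem on Baire irresolvable spaces. Section 3 is a supplement, not needed for (1)--(3), in which we prove the converses of (2) and (3). We do not treat the separate results of \cite{JSS} on maximal resolvability.

\section{Irresolvable products}

From now on, all spaces are non-empty, crowded and $T_0$. Note that a space is irresolvable iff each of its 2-colorings is constant on some non-empty open set.

We begin with the necessity of a measurable cardinal. A space is \emph{OHI} if all its non-empty open subspaces are irresolvable. We need three standard observations, which go back to Hewitt \cite{He}.

First, an irresolvable space has an open OHI subspace. Indeed, the union of a maximal disjoint family of resolvable open sets is resolvable, hence not dense, and the complement of its closure is OHI. So the factors of an irresolvable finite product can be shrunk to open subspaces whose product is OHI. Second, subproducts of an OHI product are OHI, because a product with a resolvable factor is resolvable. Third, in an OHI space every set with empty interior is nowhere dense, since otherwise it would resolve an open set in which it is dense. In particular, singletons are nowhere dense.

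For an OHI space $X$ we may therefore let $\kappa(X)$ be the least number of nowhere dense sets needed to cover some non-empty open set. This cardinal is infinite, and it is uncountable iff $X$ is Baire. The coloring in the next proof is that of \cite[Theorem 2.3]{JSS}.

\begin{lemma}\label{lm:distinct}
If $X\times Y$ is OHI then $\kappa(X)\ne\kappa(Y)$.
\end{lemma}

\begin{proof}
Suppose that both equal $\kappa$. Take non-empty open sets $U\subset X$ and $W\subset Y$ and maps $r:U\to\kappa$ and $r':W\to\kappa$ with nowhere dense fibers. By the minimality of $\kappa$, each of these maps is unbounded in $\kappa$ on every non-empty open subset of its domain. Hence $\{(x,y):r(x)<r'(y)\}$ and its complement are both dense in $U\times W$, a contradiction.
\end{proof}

\begin{corollary}\label{co:lower}
If a product of two spaces is irresolvable then some inner model has a measurable cardinal.
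\end{corollary}

\begin{proof}
We may assume that the product is OHI. By Lemma \ref{lm:distinct}, one factor is then Baire, and it is irresolvable. The Kunen--Szyma\'nski--Tall theorem (\cite{KST}, see also \cite{KT}) states that if a crowded Baire irresolvable space exists then there is an inner model with a measurable cardinal.
\end{proof}

We turn to the construction. Here is the property that we ask of the factors.

\begin{definition}
A space $X$ is \emph{$\mu$-indivisible} if every map from $X$ to $\mu$ is constant on some non-empty open set.
\end{definition}

The next lemma takes the place of \cite[Theorem 2.8]{JSS}. As usual, $w(Y)$ is the weight of $Y$.

\begin{lemma}\label{lm:prod}
If $Y$ is irresolvable and $X$ is $w(Y)$-indivisible then $X\times Y$ is irresolvable.
\end{lemma}

\begin{proof}
Fix a base of $Y$ of size $w(Y)$, and let $c:X\times Y\to 2$. For each $x\in X$ choose a non-empty basic set $B_x$ on which $c(x,\cdot)$ has a constant value $i_x$. The map $x\mapsto(B_x,i_x)$ has a constant value $(B,i)$ on some non-empty open $U\subset X$. Then $c$ is constant on $U\times B$.
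\end{proof}

Our first factor will be a countable irresolvable 0-dimensional $T_2$-space. It is well known that these exist in ZFC. By Zorn's lemma there is a maximal crowded 0-dimensional topology on $\mathbb{Q}$ refining the usual one. It is irresolvable, since two complementary dense sets could be added to it as new clopen sets.

To define the other factors, put $\kappa_0=\omega$ and let $\kappa_1<\kappa_2<\cdots$ be a finite or infinite sequence of measurable cardinals in the ground model $V$. Let $\theta$ be their supremum, and let
$$P=\{p : p \text{ is a partial function from } \theta \text{ to } 2
\text{ and } |p\rest\kappa_n|\le\kappa_{n-1} \text{ for all } n\ge1\},$$
ordered by reverse inclusion. (The index $n$ ranges only over the given sequence.) Let $G\subset P$ be generic over $V$ and put $g=\bigcup G:\theta\to2$. The union of two conditions is a condition whenever it is a function, so a condition belongs to $G$ iff it is a subset of $g$. Also, $P$ is $\sigma$-closed, so it adds no subsets of $\omega$.

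Fix $n\ge1$ and write $\kappa=\kappa_n$ and $\nu=\kappa_{n-1}$. In $V$, take a free $\kappa$-complete ultrafilter $\U$ on $\kappa$. ``Almost all'' will refer to $\U$.

Modulo $\U$, there are exactly $2^\kappa$ functions from $\kappa$ to $\kappa$. Indeed, $\kappa$ is inaccessible, so we may code its bounded subsets by ordinals below $\kappa$. Then the functions $\alpha\mapsto Z\cap\alpha$, for distinct $Z\subset\kappa$, are eventually different. Only $\kappa$ of the equivalence classes contain a constant function, and $|\U|=2^\kappa$. So we can fix in $V$ a family $\langle f_A:A\in\U\rangle$ that lists, without repetition, \emph{one representative of each class containing no constant function}.

In $V[G]$ we define points $x_\alpha\in 2^{\U}$, for $\alpha<\kappa$, by
\begin{equation}\label{eq:x}
x_\alpha(A)=
\begin{cases}
g(f_A(\alpha)) & \text{if } \alpha\in A,\\
0 & \text{if } \alpha\notin A,
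\end{cases}
\end{equation}
and we put $X_n=\{x_\alpha:\alpha<\kappa\}$. (The $x_\alpha$ need not be distinct.) Let $S$ be the set, computed in $V$, of all partial functions from $\U$ to $2$ of size at most $\nu$. We give $X_n$ the topology whose basic sets are
$$[s]=\{x\in X_n: s\subset x\},\qquad s\in S.$$
The intersection of two basic sets is basic or empty. The complement of $[s]$ is the union of the basic sets $\{x:x(A)\ne s(A)\}$ for $A\in\dom s$. Basic sets also separate points. So $X_n$ is 0-dimensional and $T_2$, and counting $S$ in $V$ gives
\begin{equation}\label{eq:w}
w(X_n)\le(2^{\kappa_n})^V .
\end{equation}

\begin{lemma}\label{lm:nonempty}
Every $[s]$ is non-empty. Consequently, $X_n$ is crowded.
\end{lemma}

\begin{proof}
Work in $V$ and let $p\in P$. By $\kappa$-completeness, almost all $\alpha$ have the following properties: $\alpha$ belongs to every $A\in\dom s$, and the ordinals $f_A(\alpha)$, $A\in\dom s$, are pairwise distinct and lie outside $\nu\cup\dom(p\rest\kappa)$. For such an $\alpha$,
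$$p\cup\{(f_A(\alpha),s(A)):A\in\dom s\}$$
is a condition, because we have added at most $\nu$ points to the domain and none below $\nu$. This condition forces $x_\alpha\in[s]$. By density, $[s]\ne\emptyset$.

Extending $s$ in both ways at a new coordinate, we see that $[s]$ has at least two points.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lm:main}
In $V[G]$, the space $X_n$ is $\mu$-indivisible for every $\mu<\kappa_n$.
\end{lemma}

\begin{proof}
Work in $V$, and let $p$ force that $\dot h$ maps $X_n$ to $\mu$. We may assume that $0\in\dom p$. We shall find $q\supset p$ and $t\in S$ such that $q$ forces $\dot h$ to be constant on $[t]$. By density and Lemma \ref{lm:nonempty}, this suffices.

Call $r\rest\kappa$ the \emph{lower part} and $r\rest(\theta\setminus\kappa)$ the \emph{upper part} of a condition $r$. Since $\kappa\le\kappa_{m-1}$ for all $m>n$, the union of a lower part and a chain of at most $\kappa$ upper parts is a condition. So we can choose recursively, for $\alpha<\kappa$, conditions $p_\alpha\supset p$ with increasing upper parts and ordinals $\xi_\alpha<\mu$ such that
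$$p_\alpha\Vdash\dot h(x_\alpha)=\xi_\alpha .$$
List the lower parts, with repetitions allowed, as
$$p_\alpha\rest\kappa=\{(e_i(\alpha),\varepsilon_i(\alpha)):i<\nu\}.$$
This defines functions $e_i:\kappa\to\kappa$ and $\varepsilon_i:\kappa\to2$. By $\kappa$-completeness there is a set $E\in\U$ on which
\begin{enumerate}[(a)]
\item $\xi_\alpha$ has a constant value $\xi$;
\item each $\varepsilon_i$ has a constant value $\delta_i$;
\item each $e_i$ either is constant or agrees with $f_{A_i}$ for some $A_i\in\U$.
\end{enumerate}
Let $J$ be the set of those $i<\nu$ for which the second alternative holds in (c).

The constant coordinates and the upper parts go into the condition
$$q=\bigcap_{\alpha\in E}(p_\alpha\rest\kappa)\ \cup\ \bigcup_{\alpha<\kappa}p_\alpha\rest(\theta\setminus\kappa),$$
which extends $p$. The other coordinates go into the open set. Namely, let $s=\{(A_i,\delta_i):i\in J\}$. This is a function: if $A_i=A_k$ and $\alpha\in E$, then $e_i(\alpha)=e_k(\alpha)$, and so $\delta_i=\delta_k$ because $p_\alpha$ is a function. The set $E\cap\bigcap_{i\in J}A_i$ belongs to $\U$, so it has at least $\kappa$ subsets in $\U$. Choose one of them, $C$, that is not in $\dom s$, and put
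$$t=s\cup\{(C,1)\}\in S.$$

Now suppose that $q\in G$ and $x_\alpha\in[t]$. Since $x_\alpha(C)=1$, formula \eqref{eq:x} gives $\alpha\in C$. Hence $\alpha\in E$, and $\alpha\in A_i$ for all $i\in J$. For $i\in J$ it follows that
$$g(e_i(\alpha))=g(f_{A_i}(\alpha))=x_\alpha(A_i)=\delta_i=\varepsilon_i(\alpha).$$
The pairs $(e_i(\alpha),\varepsilon_i(\alpha))$ with $i\notin J$ belong to $q$, and so does every pair in the upper part of $p_\alpha$. Thus $p_\alpha\subset g$. Therefore $p_\alpha\in G$ and $h(x_\alpha)=\xi$, as required.
\end{proof}

We can now prove the results (1)--(3), in the full form in which they appear in \cite[Theorem 2.10 and Corollary 2.15]{JSS}.

\begin{theorem}\label{tm:main}
\begin{enumerate}
\item The existence of each of the following is equiconsistent with that of the others:
\begin{enumerate}[(a)]
\item a measurable cardinal;
\item a 0-dimensional $T_2$-space $X$ such that $X\times Y$ is irresolvable for all countable irresolvable $Y$;
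\item an irresolvable product of two 0-dimensional $T_2$-spaces;
\item an irresolvable product of two spaces.
\end{enumerate}

\smallskip

\item If $n$ measurable cardinals are consistent, where $n<\omega$, then so is an irresolvable product of $n+1$ 0-dimensional $T_2$-spaces.

\smallskip

\item If infinitely many measurable cardinals are consistent, then so is a sequence $\langle X_n:n<\omega\rangle$ of 0-dimensional $T_2$-spaces such that $\prod_{n\in a}X_n$ is irresolvable for every non-empty finite $a\subset\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $V[G]$, with the spaces $X_n$ defined above for $n\ge1$. Let $X_0$ be any irresolvable space with underlying set $\omega$. All its open sets belong to $V$, so \eqref{eq:w} holds for $n=0$ as well.

We show by induction on $|a|$ that $\prod_{n\in a}X_n$ is irresolvable for every non-empty finite set $a$ of indices. For $|a|=1$ this follows from the choice of $X_0$ and from Lemma \ref{lm:main} with $\mu=2$. Otherwise let $m=\max a$ and $Y=\prod_{n\in a\setminus\{m\}}X_n$. Then $Y$ is irresolvable by induction, and \eqref{eq:w} gives
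$$w(Y)\le(2^{\kappa_{m-1}})^V<\kappa_m .$$
So $X_m\times Y$ is irresolvable by Lemmas \ref{lm:main} and \ref{lm:prod}.

Taking $X_0$ to be 0-dimensional and $T_2$, we obtain (2) and (3). As $X_0$ was arbitrary, $X_1$ witnesses (1b), so the consistency of (a) implies that of (b). Clearly (b) implies (c) and (c) implies (d). Finally, by Corollary \ref{co:lower}, (d) implies that (a) holds in an inner model.
\end{proof}

The example for (1b) in \cite{JSS} has size at most $2^{\omega_1}$, which meets Malykhin's request for spaces of non-measurable cardinality. So does ours. Split $\kappa_n$ into $\kappa_n$ intervals of length $(\kappa_{n-1}^+)^V$. By density, the patterns of $g$ on these intervals are pairwise distinct. Hence in $V[G]$ we have $|X_n|\le|\kappa_n|\le2^{|\kappa_{n-1}|^+}$. In particular $|X_1|\le2^{\omega_1}$, and every $X_n$ has size less than $\beth_\omega$.

\section{On the number of measurable cardinals}

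Problem 2.16 of \cite{JSS} asks whether an irresolvable product of three spaces requires two measurable cardinals. We show here that Lemma \ref{lm:distinct}, combined with core model theory, gives a positive answer for any number of factors. The link is the standard generic ultrapower argument for precipitous ideals, see \cite{JMMP} and \cite{KST}.

\begin{lemma}\label{lm:emb}
If $X$ is OHI and $\kappa=\kappa(X)>\omega$, then in some generic extension there is an elementary embedding $j:V\to M$ with critical point $\kappa$ and $M$ transitive.
\end{lemma}

\begin{proof}
Passing to an open subspace, we may assume that there is a map $r:X\to\kappa$ with nowhere dense fibers. Force with the non-empty open subsets of $X$, ordered by inclusion. Let $D$ consist of those subsets of $X$ in $V$ that contain a member of the generic filter.

If $X$ is partitioned in $V$ into fewer than $\kappa$ pieces, then the interiors of the pieces have dense union, by the definition of $\kappa(X)$. So one of the pieces is in $D$. Thus $D$ is an ultrafilter on $\mathcal{P}(X)^V$ that is $\kappa$-complete for sequences in $V$. Let $j:V\to M$ be the ultrapower embedding, where $M$ is formed from the functions on $X$ that lie in $V$.

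Suppose that an open set $W$ forces that ordinal-valued functions $\dot f_k$, $k<\omega$, represent a strictly decreasing sequence in $M$. For each $k$ take a maximal disjoint family of open subsets of $W$ that decide $\dot f_k$. Patch the decided functions together into one function $f_k\in V$. Then $W$ forces that $f_k=\dot f_k$ modulo $D$. Hence each set $\{x\in W:f_{k+1}(x)\ge f_k(x)\}$ has empty interior, and so is nowhere dense. As $\kappa>\omega$, some $x\in W$ avoids all these sets. This gives $f_0(x)>f_1(x)>\cdots$, which is impossible. So $M$ is well-founded, and we may take it to be transitive.

By completeness, $j$ fixes every ordinal below $\kappa$. The function $r$ represents an ordinal that is below $j(\kappa)$ and above every $\alpha<\kappa$. So $j(\kappa)>\kappa$.
\end{proof}

We use the following known properties of the core model $K$, see \cite{Ze} and \cite[Section 8]{Sch}. Assume that no inner model has infinitely many measurable cardinals. Then $K$ is an inner model of ZFC, and it is the same in $V$ and in all set-generic extensions of $V$. In any such extension, every non-trivial elementary embedding of $K$ into an inner model is an iteration map. In particular, its critical point is measurable in $K$.

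\begin{theorem}
If some product of $n+1$ spaces is irresolvable, then there is an inner model with $n$ measurable cardinals. If this happens for every $n<\omega$, then there is an inner model with infinitely many measurable cardinals. Hence parts (2) and (3) of Theorem \ref{tm:main} are equiconsistency results as well.
\end{theorem}

\begin{proof}
We may assume that no inner model has infinitely many measurable cardinals, and that the given product $Y_0\times\dots\times Y_n$ is OHI. By Lemma \ref{lm:distinct} the cardinals $\kappa(Y_i)$ are pairwise distinct, so at least $n$ of them are uncountable. Restricting the embeddings of Lemma \ref{lm:emb} to $K$, we see that each of these is measurable in $K$. If such products exist for all $n$, then $K$ has infinitely many measurable cardinals, contrary to our assumption.
\end{proof}

\end{document}
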